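\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsthm, amsmath, amssymb, amsopn}
\usepackage{hyperref}
\usepackage{thm-restate}
\declaretheorem[numberwithin=section]{theorem}

\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator\csp{CSP}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}

\newcommand{\alg}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand\counting[1]{\ensuremath{c_{#1}}}
\newcommand\Kpoly{\ensuremath{\mathcal K_{poly}}}
\newcommand\Keff{\ensuremath{\mathcal K_{eff}}}
\newcommand\Ksurj{\ensuremath{\mathcal K^{s}_{poly}}}
\newcommand\Ksurjeff{\ensuremath{\mathcal K^{s}_{eff}}}

\begin{document}

\title{Counting Homomorphisms of Finite Algebras by Linearization}
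\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barto, DeMeo, and Mottet proved that the homomorphisms from a finite algebra into a fixed finite idempotent equationally nontrivial algebra $\alg A$ are polynomially many and can be listed in polynomial time. Their proof, like that of the later characterization by Barto and Mottet, rests on tame congruence theory.

We give a short proof that uses only linear algebra. The vector space spanned by an $n$-element algebra has at most $n$ prime ideals, and the kernel of a homomorphism onto $\alg A$ is determined by $|A|-1$ of them. This gives the bound $O(n^{|A|-1})$, whose exponent is the best possible in terms of $|A|$. With little extra work, the argument also yields the full characterization of Barto and Mottet.
\end{abstract}

\maketitle

\section{Introduction}

The constraint satisfaction problem over a finite structure asks whether an input structure has a homomorphism to it. Barto, DeMeo, and Mottet~\cite{BDM} studied this problem for structures that carry operations as well as relations. They found that the operations alone often make the problem tractable: only polynomially many maps preserve them, so one can list these maps and test the relations on each.

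In this paper we give a new proof of their main theorem, which says that this happens whenever the operations are idempotent and satisfy nontrivial identities. We first state the results, and then describe the argument and its relation to earlier work.

\subsection{Polynomially-Many Homomorphisms}

Following~\cite{BDM}, we write $\alg A\in\Kpoly$ if the largest number $\counting{\alg A}(n)$ of homomorphisms from an algebra with at most $n$ elements to the finite algebra $\alg A$ is polynomially bounded. We write $\alg A\in\Keff$ if these homomorphisms can be listed in polynomial time. The function $\counting{\alg A}^s$ and the classes $\Ksurj$ and $\Ksurjeff$ refer in the same way to surjective homomorphisms.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\alg A$ be a finite algebra that is idempotent and equationally nontrivial or, more generally, a finite Taylor algebra. Then $\alg A\in\Keff$, and $\counting{\alg A}(n)=O(n^{|A|-1})$.
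\end{restatable}

Membership in $\Keff$ is the theorem of~\cite{BDM}. Barto and Mottet~\cite{BM} subsequently determined the whole class $\Kpoly$, and our method proves their characterization too.

\begin{restatable}{theorem}{charthm}\label{thm:char}
For a finite algebra $\alg A$, the following conditions are equivalent:
\begin{enumerate}
\item $\alg A\in\Ksurjeff$,
\item $\alg A\in\Ksurj$,
\item $0_A$ is the only strongly abelian congruence of $\alg A$.
\end{enumerate}
They imply $\counting{\alg A}^s(n)\leq|\Aut\alg A|\cdot n^{|A|-1}$. Moreover, $\Kpoly=\Keff$, and this class consists of the finite algebras all of whose subalgebras satisfy~{\rm(3)}.
\end{restatable}

We have not seen the exponent $|A|-1$ stated before. It is attained by chains (Example~\ref{ex:chain}). The two technical membership theorems of~\cite{BDM}, and the tractability result for Boolean structures obtained from them, are derived in Subsection~\ref{subsec:cons}.

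\subsection{Earlier Proofs}

The proof in~\cite{BDM} treats groups and two-element semilattices by separate arguments, after forcing the input to satisfy their identities. A transfer theorem and an induction along a chain of congruences reduce the general case to these two. The reduction needs three results of tame congruence theory~\cite{HM}: P\'alfy's classification of minimal algebras~\cite{Palfy}, the separation of points by polynomial maps into minimal sets, and the fact that nontrivial idempotent identities exclude type~1. The positive part of~\cite{BM} is also built on this theory.

Our proof uses none of these tools. The counting bound in Theorem~\ref{thm:main} involves no case distinction, no induction on $\alg A$, and no modification of the input. The complete proof of that theorem occupies Section~\ref{sec:lin}, Subsection~\ref{subsec:general}, and the first proof of Subsection~\ref{subsec:member}.

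\subsection{Linearization}

Our model is Dedekind's lemma on the linear independence of characters. It shows that a set with a binary operation has at most as many nonzero homomorphisms into $(\mathbb C;\cdot)$ as it has elements, and so handles cyclic groups and the two-element semilattice at once. To reach other targets, we extend all terms multilinearly to the vector space spanned by the algebra and count prime ideals instead of characters. The one point to prove is that prime ideals separate the elements of $\alg A$. When they do not, some quotient of the space makes the operations additive on the blocks of a congruence. This is very restrictive, because a sum of two finite sets of reals, each with at least two elements, is larger than either set.

Several ingredients are borrowed. Ideals and primeness for vector spaces with multilinear operations are standard notions (see, e.g.,~\cite{BCDY}), and Lemma~\ref{lem:few} is a familiar argument from ring theory. The congruence $\rho_{\alg A}$ below is an analogue of the Rhodes radical of a finite semigroup~\cite{Rhodes,AMSV}. Lemma~\ref{lem:enum} is ordinary backtracking. The lower bound in Theorem~\ref{thm:char} is due to Barto and Mottet, and its short proof by a variant of free algebras is included only for completeness.

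\section{Basic definitions}

\subsection{Algebras and congruences}

Algebras are nonempty and are denoted by bold letters, their domains by the corresponding plain letters. The variable list of a term may contain variables that do not occur in it. A \emph{polynomial operation} arises from a term operation by fixing some of its arguments, possibly none.

An equivalence relation on $A$ is a \emph{congruence} of $\alg A$ exactly when all unary polynomial operations preserve it. Its classes are called \emph{blocks}. The least and the greatest congruence are $0_A$ and $1_A$. A congruence is \emph{minimal} if it is minimal among those different from $0_A$.

Signatures are arbitrary in statements about counting and finite in statements about algorithms. Remark~\ref{rem:infinite} lifts the latter restriction.

\subsection{Terms and identities}

An operation $t$ is \emph{idempotent} if $t(x,\dots,x)=x$ for all $x$, and an algebra is idempotent if all its operations are. A system of identities is \emph{nontrivial} if it cannot be satisfied by projections on a set with at least two elements. Equivalently, there is an algebra whose term operations cannot satisfy it. An algebra is \emph{equationally nontrivial} if its term operations satisfy a nontrivial system. It is a \emph{Taylor algebra} if its idempotent term operations do. Subalgebras of Taylor algebras are clearly Taylor.

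The next notion, due to McKenzie~\cite{McKenzie}, plays no role in Theorem~\ref{thm:main}.

\begin{definition}[Strongly abelian congruence]
A congruence $\alpha$ of $\alg A$ is \emph{strongly abelian} if
\[
t(c_1,c_2,\dots,c_k)=t(d_1,d_2,\dots,d_k)\quad\Longrightarrow\quad t(c_1,e_2,\dots,e_k)=t(d_1,e_2,\dots,e_k)
\]
for every term operation $t$, whenever $(c_i,d_i)\in\alpha$ for $i\geq1$ and $(d_i,e_i)\in\alpha$ for $i\geq 2$.
\end{definition}

The implication then holds for polynomial operations as well, and with any argument in the role of the first.

\section{Linearization}\label{sec:lin}

For a finite algebra $\alg X$, let $\R X$ be the real vector space with basis $X$. For every term $t(x_1,\dots,x_k)$ with $k\geq 1$, the operation $t^{\alg X}$ extends uniquely to a multilinear map $(\R X)^k\to\R X$, which we denote by $t$. Each term is extended in its own right. For instance, the unary term $x\cdot x$ gives a linear map, and not the map $u\mapsto u\cdot u$.

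\begin{definition}[Prime ideal]
An \emph{ideal} of $\R X$ is a subspace $I$ such that, for every term $t$, we have $t(u_1,\dots,u_k)\in I$ as soon as some $u_i$ is in $I$. For ideals $I$ and $J$, let $IJ$ be the span of all vectors $t(u_1,\dots,u_k)$ such that $t$ is a term and $u_i\in I$, $u_j\in J$ for some $i\neq j$. An ideal $P\neq\R X$ is \emph{prime} if $IJ\not\subseteq P$ for all ideals $I,J\not\subseteq P$.
\end{definition}

Sums and intersections of ideals are ideals, and $IJ\subseteq I\cap J$. Every ideal $I$ gives a congruence
\[
\theta_I:=\{(x,y)\in X^2\mid x-y\in I\}
\]
of $\alg X$, since $t(x,e_2,\dots,e_k)-t(y,e_2,\dots,e_k)=t(x-y,e_2,\dots,e_k)$. We denote by $\rho_{\alg X}$ the intersection of the congruences $\theta_P$ over all prime ideals $P$.

\begin{lemma}\label{lem:few}
The space $\R X$ has at most $|X|$ prime ideals.
\end{lemma}
\begin{proof}
Let $P_1,\dots,P_m$ be distinct prime ideals in order of non-increasing dimension, so that $P_i\not\subseteq P_j$ for $i<j$. Put $I_0=\R X$ and $I_i=I_{i-1}\cap P_i$, and fix $j$. We have $I_0\not\subseteq P_j$. If $i<j$ and $I_{i-1}\not\subseteq P_j$, then $I_i\not\subseteq P_j$, because $I_i$ contains $I_{i-1}P_i$. Hence $I_{j-1}\not\subseteq P_j$. This shows that $I_0\supsetneq I_1\supsetneq\dots\supsetneq I_m$, and so $m\leq\dim\R X=|X|$.
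\end{proof}

A homomorphism $h\colon\alg X\to\alg A$ extends to a linear map $h\colon\R X\to\R A$ that commutes with every $t$.

\begin{lemma}\label{lem:pullback}
If $h$ is surjective and $P$ is a prime ideal of $\R A$, then $h^{-1}(P)$ is a prime ideal of $\R X$.
\end{lemma}
\begin{proof}
It is a proper ideal. Let $I,J$ be ideals not contained in it. By surjectivity, $h(I)$ and $h(J)$ are ideals and $h(IJ)=h(I)h(J)$. Neither $h(I)$ nor $h(J)$ is contained in $P$, so $h(IJ)\not\subseteq P$.
\end{proof}

The next lemma is the heart of the paper. It says that an algebra looks unary wherever prime ideals fail to separate its elements.

\begin{lemma}\label{lem:key}
Let $\alg A$ be a finite algebra, let $(a,b)\in\rho_{\alg A}$ with $a\neq b$, and let $\alpha$ be the congruence generated by $(a,b)$. Then there are an $\alpha$-block $B$ and a nonconstant map $\psi\colon B\to\R$ with the following property. If a polynomial operation $t$ maps a product $C_1\times\dots\times C_k$ of $\alpha$-blocks into $B$, then on this product $\psi\circ t$ depends on at most one variable.
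\end{lemma}
\begin{proof}
Let $P$ be maximal among the ideals of $\R A$ that do not contain $a-b$. As $(a,b)\in\rho_{\alg A}$, it is not prime, so there are ideals $I,J\not\subseteq P$ with $IJ\subseteq P$. The ideal $K=(I+P)\cap(J+P)$ contains $a-b$ by the maximality of $P$. Therefore
\[
\alpha\subseteq\theta_K\qquad\text{and}\qquad KK\subseteq IJ+P=P.
\]

Consider all pairs $(\psi,B)$ where $\psi$ is a linear form on $\R A$ vanishing on $P$, and $B$ is an $\alpha$-block with $|\psi(B)|\geq2$. Such pairs exist since $a-b\notin P$. Choose one with $|\psi(B)|$ as small as possible.

It suffices to verify the property for term operations $t$, since a fixed argument can be allowed to range over its block. Pick $e_i\in C_i$ for each $i$, and put
\[
\psi_i(u)=\psi\bigl(t(e_1,\dots,e_{i-1},u,e_{i+1},\dots,e_k)\bigr).
\]
The linear forms $\psi_i$ vanish on $P$ because $P$ is an ideal. Given $c_i\in C_i$, write $c_i=e_i+(c_i-e_i)$ and expand $t(c_1,\dots,c_k)$ multilinearly. The differences $c_i-e_i$ lie in $K$, so every summand involving two or more of them lies in $KK\subseteq P$. Thus
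\begin{equation}\label{eq:additive}
\psi\bigl(t(c_1,\dots,c_k)\bigr)=\psi\bigl(t(e_1,\dots,e_k)\bigr)+\sum_{i=1}^k\bigl(\psi_i(c_i)-\psi_i(e_i)\bigr).
\end{equation}

Suppose that this function depends on two variables $c_i$ and $c_j$. Then $S=\psi_i(C_i)$ and $T=\psi_j(C_j)$ have at least two elements each, and by~\eqref{eq:additive} the set $\psi(B)$ contains a translate of $S+T$. The set $S+T$ contains $S+\min T$ and the further element $\max S+\max T$. Hence $2\leq|\psi_i(C_i)|<|\psi(B)|$, contrary to the choice of $(\psi,B)$.
\end{proof}

\section{Algebras with polynomially-many homomorphisms}

Subsection~\ref{subsec:general} turns separation by prime ideals into a bound and an algorithm. The two theorems from the introduction are proved in Subsections~\ref{subsec:member} and~\ref{subsec:nonmember}, and Subsection~\ref{subsec:cons} contains applications.

\subsection{General results}\label{subsec:general}

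\begin{lemma}\label{lem:count}
Let $\alg A$ be a finite algebra. If $P_1,\dots,P_d$ are prime ideals of $\R A$ with $\theta_{P_1}\cap\dots\cap\theta_{P_d}=0_A$, then $\counting{\alg A}^s(n)\leq|\Aut\alg A|\cdot n^d$. If $\rho_{\alg A}=0_A$, then such ideals exist with $d\leq|A|-1$.
\end{lemma}
\begin{proof}
Let $h\colon\alg X\to\alg A$ be a surjective homomorphism. For $x,y\in X$ we have $h(x)=h(y)$ if, and only if, $x-y$ lies in all of $h^{-1}(P_1),\dots,h^{-1}(P_d)$. These ideals are prime by Lemma~\ref{lem:pullback}, so Lemma~\ref{lem:few} leaves at most $|X|^d$ possibilities for the kernel of $h$. Two surjective homomorphisms with the same kernel differ by an automorphism of $\alg A$.

For the last claim, start from $1_A$ and repeatedly intersect with some $\theta_P$ that splits a block. This reaches $0_A$ in at most $|A|-1$ steps.
\end{proof}

\begin{lemma}\label{lem:enum}
$\Kpoly=\Keff$ and $\Ksurj=\Ksurjeff$.
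\end{lemma}
\begin{proof}
Let $\alg A\in\Kpoly$, let $X=\{x_1,\dots,x_n\}$, and let $\alg X_i$ be the subalgebra of $\alg X$ generated by $x_1,\dots,x_i$. We list $\Hom(\alg X_i,\alg A)$ for $i=1,\dots,n$ in turn. A member is determined by its value at $x_i$ and, if $i>1$, its restriction to $X_{i-1}$. So each round has at most $|A|\cdot\counting{\alg A}(n)$ candidates. A candidate is extended or rejected in polynomial time by closing its graph under the basic operations of $\alg X\times\alg A$ and checking that the result is the graph of a map.

If $\alg A\in\Ksurj$, we run this procedure once for each $|A|$-element set $Y\subseteq X$. We number the elements of $Y$ first, and start in round $|A|$ with the bijections $Y\to A$ as candidates. All homomorphisms listed are then surjective, so no list has more than $\counting{\alg A}^s(n)$ entries. Every surjective homomorphism is found for some $Y$.
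\end{proof}

\subsection{Membership}\label{subsec:member}

\mainthm*

\begin{proof}
Suppose that $\rho_{\alg A}\neq0_A$, and take $B$ and $\psi$ from Lemma~\ref{lem:key}. An idempotent $k$-ary term operation $t$ preserves the block $B$. Hence there is an $i$ such that, on $B^k$, the map $\psi\circ t$ depends on no variable other than the $i$th. This gives
\[
\psi\bigl(t(c_1,\dots,c_k)\bigr)=\psi\bigl(t(c_i,\dots,c_i)\bigr)=\psi(c_i)\qquad\text{for all }c_1,\dots,c_k\in B.
\]
So $\psi$ is a homomorphism from $B$, equipped with the idempotent term operations of $\alg A$, onto an algebra with at least two elements whose operations are projections. Identities pass to subalgebras and homomorphic images, so $\alg A$ is not Taylor, a contradiction.

Thus $\rho_{\alg A}=0_A$, and $\counting{\alg A}^s(n)=O(n^{|A|-1})$ by Lemma~\ref{lem:count}. The same applies to each subalgebra of $\alg A$. Since every homomorphism maps onto a subalgebra, $\counting{\alg A}(n)=O(n^{|A|-1})$. Finally, $\alg A\in\Keff$ by Lemma~\ref{lem:enum}.
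\end{proof}

For Theorem~\ref{thm:char} we draw a second conclusion from Lemma~\ref{lem:key}.

\begin{proposition}\label{prop:sa}
Let $\alg A$ be a finite algebra. Every minimal congruence $\alpha$ contained in $\rho_{\alg A}$ is strongly abelian.
\end{proposition}
\begin{proof}
Any pair of distinct elements in $\alpha$ generates $\alpha$, so Lemma~\ref{lem:key} provides $B$ and $\psi$. Let $\eta$ be the set of pairs $(u,v)\in\alpha$ such that $\psi(q(u))=\psi(q(v))$ for all unary polynomial operations $q$ that map the $\alpha$-block of $u$ into $B$. This is an equivalence relation preserved by unary polynomial operations, hence a congruence. Taking the identity for $q$ shows that $\eta\neq\alpha$. Therefore $\eta=0_A$.

Let $t,c_i,d_i,e_i$ be as in the definition of a strongly abelian congruence, and suppose that $u=t(c_1,e_2,\dots,e_k)$ and $v=t(d_1,e_2,\dots,e_k)$ are distinct. Then $(u,v)\in\alpha\setminus\eta$, and we take a $q$ witnessing this. The polynomial operation $q\circ t$ maps the product of the blocks of $c_1,\dots,c_k$ into $B$. On this product, $g=\psi\circ q\circ t$ depends on the first variable, and hence on no other. So
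\[
g(c_1,\dots,c_k)=\psi(q(u))\neq\psi(q(v))=g(d_1,\dots,d_k),
\]
and therefore $t(c_1,\dots,c_k)\neq t(d_1,\dots,d_k)$.
\end{proof}

\subsection{Non-membership}\label{subsec:nonmember}

\begin{proposition}[\cite{BM}]\label{prop:lower}
A finite algebra $\alg A$ with a strongly abelian congruence $\alpha\neq0_A$ is not in $\Ksurj$.
\end{proposition}
\begin{proof}
Pick $(a,b)\in\alpha$ with $a\neq b$. The restrictions of the $m$-ary polynomial operations to $\{a,b\}^m$ form a subalgebra $\alg X_m$ of a power of $\alg A$. It contains the constants and the projections, so the evaluations at the points of $\{a,b\}^m$ are $2^m$ distinct surjective homomorphisms $\alg X_m\to\alg A$.

Let $p\in X_m$. If $p(c_1,\dots,c_m)=p(d_1,\dots,d_m)$ and $c_i\neq d_i$, then $p$ does not depend on its $i$th variable, because $\alpha$ is strongly abelian. Hence, if $p$ depends on $r$ variables, it takes at least $2^r$ values, and so $r\leq\log_2|A|$. It follows that $|X_m|=O(m^{\log_2|A|})$, and $2^m$ is not polynomially bounded in $|X_m|$.
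\end{proof}

\charthm*

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma~\ref{lem:enum}, and (2) implies (3) by Proposition~\ref{prop:lower}. If (3) holds, then $\rho_{\alg A}$ contains no minimal congruence by Proposition~\ref{prop:sa}. So $\rho_{\alg A}=0_A$, and Lemma~\ref{lem:count} gives the stated bound and hence (2).

The last sentence follows from Lemma~\ref{lem:enum} and the inequalities $\counting{\alg B}^s\leq\counting{\alg A}\leq\sum_{\alg C}\counting{\alg C}^s$, where $\alg B$ is any subalgebra of $\alg A$ and $\alg C$ ranges over all of them.
\end{proof}

\begin{remark}\label{rem:infinite}
In~\cite{BM}, an algebra of infinite signature is put into $\Keff$ or $\Ksurjeff$ if one of its reducts of finite signature belongs to that class. Our results remain true with this convention. Indeed, a subset of $A$ that is not a subuniverse has a witness involving finitely many symbols. So does an equivalence relation on a subuniverse that is not a strongly abelian congruence. Keeping the symbols of all these finitely many witnesses, we get a reduct with the same subuniverses as $\alg A$ and the same strongly abelian congruences on them. By the counting part of Theorem~\ref{thm:char}, this reduct is in $\Kpoly$ or $\Ksurj$ whenever $\alg A$ is, and Lemma~\ref{lem:enum} applies to it.
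\end{remark}

\subsection{Consequences and examples}\label{subsec:cons}

We now recover the two membership theorems from which Theorem~\ref{thm:main} is deduced in~\cite{BDM}. For $N\subseteq A$, the \emph{induced algebra} $\alg A|_N$ has domain $N$, and its operations are the restrictions of the polynomial operations of $\alg A$ that preserve $N$.

\begin{corollary}
Let $\alpha$ be a congruence of a finite algebra $\alg A$ with $\alg A/\alpha\in\Ksurj$. Suppose that any two distinct elements $a,b$ of an $\alpha$-block $B$ admit a unary polynomial operation $f$ such that $f(a)\neq f(b)$ and some reduct of $\alg A|_{f(B)}$ is in $\Ksurj$. Then $\alg A\in\Ksurjeff$.
\end{corollary}
\begin{proof}
By Propositions~\ref{prop:sa} and~\ref{prop:lower}, $\rho_{\alg A/\alpha}$ is the equality relation. Lemma~\ref{lem:pullback}, applied to the quotient map, then gives $\rho_{\alg A}\subseteq\alpha$. Suppose that $\rho_{\alg A}$ contains a minimal congruence $\gamma$, and choose $f$ for some $(a,b)\in\gamma$ with $a\neq b$. By Proposition~\ref{prop:sa}, $\gamma$ restricts to a strongly abelian congruence of every reduct of $\alg A|_{f(B)}$. The restriction contains $(f(a),f(b))$, which contradicts Proposition~\ref{prop:lower}. So $\rho_{\alg A}=0_A$, and Lemmas~\ref{lem:count} and~\ref{lem:enum} apply.
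\end{proof}

The second theorem is phrased in terms of the types of covers $(\alpha,\beta)$ in the congruence lattice, and we need only their definition~\cite{HM}. If the type is not~1, then some subset $N$ of a $\beta$-block is such that $(\alg A|_N)/\alpha$ is polynomially equivalent to a nonzero vector space or to a two-element Boolean algebra, lattice, or semilattice. Each of these has a binary polynomial operation with a neutral element. Hence $\alg A/\alpha$ has a binary polynomial operation $f$ and elements $c\neq e$ in one block of $\beta/\alpha$ with
\[
f(c,e)=f(e,c)=c\neq e=f(e,e).
\]
In particular, $\beta/\alpha$ is not strongly abelian.

\begin{corollary}\label{cor:chain}
Let $0_A=\alpha_0\subsetneq\dots\subsetneq\alpha_\ell=1_A$ be a maximal chain of congruences of a finite algebra $\alg A$ in which no cover has type~1. Then $\alg A\in\Ksurjeff$ and $\counting{\alg A}^s(n)\leq|\Aut\alg A|\cdot n^\ell$.
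\end{corollary}
\begin{proof}
For $i<\ell$, the minimal congruence $\alpha_{i+1}/\alpha_i$ of $\alg A/\alpha_i$ is not strongly abelian, so it is not contained in $\rho_{\alg A/\alpha_i}$. By Lemma~\ref{lem:pullback}, $\R A$ has a prime ideal $P_i$ such that $\theta_{P_i}$ contains $\alpha_i$ but not $\alpha_{i+1}$. Then $\theta_{P_i}\cap\alpha_{i+1}=\alpha_i$, whence $\theta_{P_0}\cap\dots\cap\theta_{P_{\ell-1}}=0_A$. Now apply Lemmas~\ref{lem:count} and~\ref{lem:enum}.
\end{proof}

The Boolean dichotomy of~\cite{BDM} combines the next statement with earlier results on essentially unary operations~\cite{FMS} and on relational structures~\cite{Schaefer}.

\begin{corollary}
If a two-element structure of finite signature has an operation that is not essentially unary, then its constraint satisfaction problem is in P.
\end{corollary}
\begin{proof}
Let $\alg A$ be the algebraic reduct. If $1_A$ were strongly abelian, then the proof of Proposition~\ref{prop:lower} would show that each operation depends on at most $\log_2 2=1$ variable. So $\alg A\in\Keff$ by Theorem~\ref{thm:char}. We list the homomorphisms to $\alg A$ and check whether one of them preserves the relations.
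\end{proof}

\begin{example}\label{ex:chain}
Let $\alg A=(\{1,\dots,m\};\min)$ and $\alg X=(\{1,\dots,n\};\min)$. The algebra $\alg A$ is idempotent and commutative, hence equationally nontrivial. The homomorphisms $\alg X\to\alg A$ are the monotone maps. There are $\binom{n+m-1}{m-1}$ of them, and $\binom{n-1}{m-1}$ are surjective. So for no size of $A$ can the exponent $|A|-1$ be lowered in Theorem~\ref{thm:main} or Theorem~\ref{thm:char}.
\end{example}

\section{Open problems}

Lemma~\ref{lem:count} bounds the degree of growth of $\counting{\alg A}^s$ by the least number of prime ideals that separate the elements of $\alg A$. For which algebras is this bound attained? More generally, is $\limsup_{n}\log\counting{\alg A}(n)/\log n$ computable from the tables of an algebra $\alg A\in\Kpoly$?

\end{document}
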